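\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{IntroRem}{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Tate}{{\mathrm{Tate}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\uK}{\underline{K}^{MW}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

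\begin{document}

\title{The Hopf map and the slice filtration on Grothendieck-Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a perfect field $k$. We give a short proof of Levine's theorem that the slice
tower of the motivic sphere spectrum cuts out the powers of the augmentation ideal
in $\GW(k)$, including its versions in all weights and for $S^1$-spectra. The proof
consists in truncating the cofiber of a power of the Hopf map. It yields an identity
of sheaves, in every characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Fix a perfect field $k$. By the work of Morel \cite{MorelLec,MorelBook}, the lowest
homotopy sheaves of the motivic spheres are Milnor-Witt sheaves:
\[
\pi_{p,p}\Sigma^q_{\G_m}\mS_k\cong\uK_{q-p}\quad(p,q\in\Z),\qquad
\pi_{p,p}\Sigma^\infty_s\G_m^{\wedge q}\cong\uK_{q-p}\quad(p\ge0,\ q\ge1).
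\]
The first formula takes place in the motivic stable homotopy category $\SH(k)$, the
second in the category $\SH_{S^1}(k)$ of $S^1$-spectra. In degree zero one finds the
Grothendieck-Witt ring, $K^{MW}_0(F)=\GW(F)$, with its augmentation ideal $I(F)$.

An object $E$ of either category also has a slice tower, or Tate Postnikov tower,
\[
\ldots\to f_{n+1}E\to f_nE\to\ldots\to E,
\]
introduced by Voevodsky \cite{VoevOpen,VoevSlice}. It filters the homotopy sheaves
of $E$ by
\[
F^n_\Tate\pi_{a,b}E:=\im(\pi_{a,b}f_nE\to\pi_{a,b}E).
\]
Levine \cite{LevineGW} determined this filtration on the sheaves computed by Morel.
Our purpose is to give a short proof of his theorem, in the following form. Write
$N(a,b)=\max(0,\min(a,b))$, and let $\eta\in K^{MW}_{-1}(k)$ be the Hopf element.

\begin{IntroThm}\label{thm:main}
Let $k$ be a perfect field. Let $E$ be either $\Sigma^\infty_s\G_m^{\wedge q}$, with
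$q\ge1$ and $n,p\ge0$, or $\Sigma^q_{\G_m}\mS_k$, with $n,p,q\in\Z$. Put
$r=\max(0,n-q)$. Under Morel's isomorphism,
\[
F^n_\Tate\pi_{p,p}E=\im\bigl(\eta^r:\uK_{q-p+r}\to\uK_{q-p}\bigr).
\]
For every field extension $F$ of $k$, this gives
\[
F^n_\Tate\pi_{p,p}E(F)=K^{MW}_{q-p}(F)\cdot I(F)^{N(n-p,n-q)},
\]
and in particular $F^n_\Tate\pi_{0,0}\mS_k(F)=I(F)^{\max(n,0)}$.
\end{IntroThm}

\begin{IntroRem}
In \cite[theorem 1 and remark 1]{LevineGW} the field $F$ is perfect of characteristic
$\ne2$, and the statement for sheaves is obtained in characteristic zero. These
restrictions play no role here. (In characteristic two, $\GW$ refers to symmetric
bilinear forms.)
\end{IntroRem}

Here is the idea, for $E=\mS_k$ and $n\ge0$. The map $\eta^n:\G_m^{\wedge n}\to\mS_k$
factors through $f_n\mS_k$, which gives one inclusion. For the other, let $H$ be the
zeroth truncation of its cofiber in Morel's homotopy $t$-structure. The only homotopy
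of $H$ is $\uK_*/\eta^n$, and this vanishes in degree $-n$, because every element of
degree $-n$ is a multiple of $\eta^n$. Hence there is no non-zero map
$f_n\mS_k\to H$, and $F^n_\Tate$ consists of multiples of $\eta^n$.

Levine obtains theorem~\ref{thm:main} from a result on general spectra
\cite[theorem 2]{LevineGW}. We do not need that result, but we recover it afterwards.

\begin{IntroThm}\label{thm:general}
Let $k$ be a perfect field, and let $\sE\in\SH(k)$ satisfy $\pi_{a+b,b}\sE=0$ for all
$a<0$ and $b\in\Z$. Let $F$ be an extension of $k$ which is perfect or finitely
generated. For $n>p$,
\[
F^n_\Tate\pi_{p,p}\sE(F)=
\sum_{L/F\ \mathrm{finite}}\Tr_{L/F}\bigl(K^{MW}_{n-p}(L)\cdot\pi_{n,n}\sE(L)\bigr),
\]
where $\Tr_{L/F}$ is the transfer. For $n\le p$, one has
$F^n_\Tate\pi_{p,p}\sE=\pi_{p,p}\sE$.
\end{IntroThm}

The original proof finds generators for $\pi_{p,p}f_nE(F)$ by means of the homotopy
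coniveau tower \cite{LevineHC}, and identifies them with transfers of symbols through
an explicit study of Pontryagin-Thom collapse maps; see also \cite{LevineConv}. Later,
R\"ondigs and {\O}stv{\ae}r \cite[theorem 6.12]{RO} obtained the $I$-adic filtration
of the Witt ring from the slice spectral sequence for Witt theory, and R\"ondigs
\cite{Roendigs} has used the slices of hermitian $K$-theory to study the filtration
over arithmetic bases. A link between the slice tower and $\eta$ appears in the
convergence theorem of \cite[\S3]{RSO}.

The work closest to ours is Bachmann's study of effective homotopy modules
\cite[\S3]{Bachmann}. Lemma~\ref{lem:Orthogonal} below is a standard descent argument,
which he uses in his proposition 4. For $\SH(k)$, our proposition~\ref{prop:Image} can
also be extracted from the $t$-structure on effective spectra of his propositions 4
and 5. For further results on how $f_n$ interacts with connectivity, see
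\cite{BY,Maity}. What we add, and have not found in the literature, is the application
to the cofiber of $\eta^r$. The resulting proof of theorem~\ref{thm:main} needs no
model for $f_nE$, no information on its connectivity or its slices, no transfers, and
no comparison of the two slice towers. It uses Morel's computation, which is needed to
state the theorem, and the basic properties of his $t$-structure.

Section~\ref{sec:Background} lists these inputs. In section~\ref{sec:Conn} we bound the
filtration by the image of a suitable map, and in section~\ref{sec:Conclusion} we apply
this to $\eta^r$, completing the proof of theorem~\ref{thm:main}.
Section~\ref{sec:Epilog} is a supplement. It deduces theorem~\ref{thm:general} from the
same bound and one substantial further input, Feld's description of the heart of
$\SH(k)$.

\section{Background and notation}\label{sec:Background}

We treat both cases of theorem~\ref{thm:main} at once. Let $\sC$ be $\SH(k)$ or
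$\SH_{S^1}(k)$, and write $[-,-]$ for its groups of morphisms. A \emph{weight} is an
arbitrary integer in the first case and a non-negative integer in the second. We omit
infinite suspension functors, so that $\G_m^{\wedge b}$ and
$S^{a,b}:=\Sigma_s^{a-b}\G_m^{\wedge b}$ are objects of $\sC$ for each weight $b$ and
each $a\in\Z$.

Let $\Sm/k$ be the category of smooth $k$-schemes of finite type. The Nisnevich
sheafification of $X\mapsto[S^{a,b}\wedge X_+,E]$ is denoted $\pi_{a,b}E$. We call $E$
\emph{connective} if $\pi_{a+b,b}E=0$ for all $a<0$ and all weights $b$. The value of a
sheaf at a function field $k(X)$ is its generic stalk. Its value at any other extension
$F$ of $k$ is the colimit of the values at finitely generated subextensions. Evaluation
at $F$ is thus an exact functor.

For a weight $n$, an object is \emph{$n$-effective} if it belongs to the localizing
subcategory generated by the objects $S^{2n,n}\wedge X_+$, $X\in\Sm/k$. For example,
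$\G_m^{\wedge m}\wedge X_+$ is $n$-effective when $m\ge n$. By definition, $f_nE\to E$
is the universal map to $E$ from an $n$-effective object.

For a field $F$, the graded ring $K^{MW}_*(F)$ is generated by symbols $[u]$,
$u\in F^\times$, of degree $1$ and a central element $\eta$ of degree $-1$
\cite[definition 3.1]{MorelBook}. The class of the rank one form $\langle u\rangle$ is
$1+\eta[u]$, so the ideal $I(F)\subset K^{MW}_0(F)$ is generated by the elements
$\eta[u]$.

We use three results of Morel.

\begin{itemize}
\item[(M1)] \emph{Truncation.} Each $E\in\sC$ has a map $E\to E_{\le0}$ such that, for
all weights $b$, the map is an isomorphism on $\pi_{a+b,b}$ for $a\le0$, and
$\pi_{a+b,b}E_{\le0}=0$ for $a>0$. This is the truncation for the homotopy
$t$-structure \cite[\S4.3 and \S5.2]{MorelLec}, \cite[\S6]{MorelConn}. (In
$\SH_{S^1}(k)$ the $t$-structure is defined using weight zero. The other weights follow
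because $\pi_{a+b,b}E$ is the $b$-fold contraction of $\pi_{a,0}E$
\cite[lemma 4.3.11]{MorelLec}.)

\item[(M2)] \emph{Generic injectivity.} For $E\in\sC$ and irreducible $X\in\Sm/k$, the
map $\pi_{a,b}E(X)\to\pi_{a,b}E(k(X))$ is injective \cite[lemma 6.4.4]{MorelConn}.

\item[(M3)] \emph{Spheres.} Let $q$ be a weight, with $q\ge1$ if $\sC=\SH_{S^1}(k)$.
Then $\G_m^{\wedge q}$ is connective, and $\pi_{p,p}\G_m^{\wedge q}\cong\uK_{q-p}$ for
all weights $p$. Under these isomorphisms, the Hopf map
$\eta:\G_m^{\wedge q+1}\to\G_m^{\wedge q}$ induces multiplication by $\eta$. This is the
stable form of \cite[theorem 6.40 and corollary 6.43]{MorelBook}; see also
\cite[\S6]{MorelLec}.
\end{itemize}

\section{Connectedness and the filtration on $\pi_0$}\label{sec:Conn}

Fix a weight $n$.

\begin{lem}\label{lem:Orthogonal}
Suppose that $H\in\sC$ has $\pi_{a,n}H=0$ for all $a\in\Z$. Then $[B,H]=0$ for every
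$n$-effective $B$.
\end{lem}

\begin{proof}
Each $X\in\Sm/k$ has finite Nisnevich cohomological dimension, so the descent spectral
sequence
\[
H^i_\Nis(X,\pi_{a,n}H)\Longrightarrow[S^{a-i,n}\wedge X_+,H]
\]
converges, and its abutment is zero. The objects $B$ with $[\Sigma_s^jB,H]=0$ for all
$j\in\Z$ form a localizing subcategory, and we have just seen that it contains each
$S^{2n,n}\wedge X_+$.
\end{proof}

\begin{prop}\label{prop:Image}
Let $g:A\to E$ be a map of connective objects of $\sC$. Suppose that
$\pi_{n,n}A(F)\to\pi_{n,n}E(F)$ is onto for each finitely generated extension $F$ of
$k$. Then for all weights $p$,
\[
F^n_\Tate\pi_{p,p}E\subset\im(\pi_{p,p}g).
\]
If $A$ is $n$-effective, equality holds.
\end{prop}

\begin{proof}
Let $C$ be the cofiber of $g$, and put $H=C_{\le0}$. Since $A$ and $E$ are connective,
the long exact homotopy sequence and (M1) give, for every weight $b$,
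\[
\pi_{b,b}H=\coker(\pi_{b,b}g),\qquad \pi_{a+b,b}H=0\ \text{ for }a\ne0.
\]
The sheaf $\pi_{n,n}H$ vanishes on fields by hypothesis, so it is zero by (M2). By
lemma~\ref{lem:Orthogonal}, the composition $f_nE\to E\to H$ is zero. On $\pi_{p,p}$, the
map $E\to H$ is the projection onto $\coker(\pi_{p,p}g)$, and the inclusion follows.

If $A$ is $n$-effective, then $g$ factors through $f_nE$, which gives the opposite
inclusion.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

Only an elementary computation in Milnor-Witt $K$-theory remains.

\begin{lem}\label{lem:Monomials}
Let $F$ be a field, let $m,s\in\Z$, and put $r=\max(0,s)$. Then
\[
\eta^rK^{MW}_{m+r}(F)=K^{MW}_m(F)\cdot I(F)^{N(m+s,s)}.
\]
\end{lem}

\begin{proof}
The group $K^{MW}_m(F)$ is spanned by the monomials
\[
\eta^a[u_1]\cdots[u_b],\qquad a,b\ge0,\quad b=m+a.
\]
The left-hand side is spanned by those with $a\ge s$. As $I(F)$ is generated by the
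elements $\eta[u]$, the right-hand side is spanned by those with
$\min(b,a)\ge N(m+s,s)$. Since $a,b\ge0$, the latter condition says that
$\min(m+a,a)\ge\min(m+s,s)$, that is, $a\ge s$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
In both cases $E=\G_m^{\wedge q}$. Consider
\[
g=\eta^r:\G_m^{\wedge q+r}\to\G_m^{\wedge q}.
\]
The source is $n$-effective, since $q+r\ge n$. By (M3), source and target are
connective, and $\pi_{p,p}g$ is the map $\eta^r:\uK_{q-p+r}\to\uK_{q-p}$.

The map $g$ is onto on $\pi_{n,n}(F)$ for every field $F$ over $k$. Indeed, if $r=0$,
then $g$ is the identity. If $r>0$, then $r=n-q$ and the map in question is
$\eta^r:K^{MW}_0(F)\to K^{MW}_{-r}(F)$, which is onto because a monomial of degree $-r$
contains at least $r$ factors $\eta$.

Proposition~\ref{prop:Image} now gives the identity of sheaves. To get the formula for
a field $F$, evaluate at $F$ and apply lemma~\ref{lem:Monomials} with $m=q-p$ and
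$s=n-q$.
\end{proof}

\begin{rem}\label{rem:Sheaves}
Put $N=N(n-p,n-q)$. The quotient $\uK_{q-p}/F^n_\Tate$ is a homotopy sheaf of the
cofiber of $g$. By (M2), a section of $\uK_{q-p}$ over an irreducible $X$ therefore lies
in $F^n_\Tate$ exactly when its generic value lies in
$K^{MW}_{q-p}(k(X))\cdot I(k(X))^N$. So $F^n_\Tate$ is the sheaf written
$\uK_{q-p}\cdot\sI^N$ in \cite{LevineGW}, where it is likewise described as the image of
a power of $\eta$.

In characteristic zero one may also read $\uK_{q-p}\cdot\sI^N$ as the literal product of
subsheaves, $\sI\subset\uK_0$ being the augmentation ideal. This product is contained in
$F^n_\Tate$ by the criterion just given. Conversely, the sheaves $\uK_j$ are locally
spanned by monomials \cite{GSZ}, and a monomial divisible by $\eta^r$ lies in the product
by the count in lemma~\ref{lem:Monomials}.
\end{rem}

\section{Epilog: Transfers}\label{sec:Epilog}

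We now take $\sC=\SH(k)$ and prove theorem~\ref{thm:general}. Until the last step of its
proof, fields are finitely generated over $k$ and valuations are discrete of geometric
type.

For any $\sE\in\SH(k)$, the graded groups $M(F)=\bigoplus_b\pi_{b,b}\sE(F)$ form a
\emph{Milnor-Witt cycle module} \cite[definitions 3.1 and 4.2]{Feld1}, naturally in
$\sE$. Feld's theorem \cite[theorem 1]{Feld2} says that this construction restricts to an
equivalence from the heart of the homotopy $t$-structure to the category of Milnor-Witt
cycle modules.

A cycle module has four operations: restrictions $\res_{L/F}$, transfers $\Tr_{L/F}$ for
finite extensions, multiplication by $K^{MW}_*$, and residues
$\partial_v:\pi_{b,b}\sE(F)\to\pi_{b+1,b+1}\sE(\kappa(v))$. Its axioms are identities and
finiteness conditions, so a family of graded subgroups stable under the four operations
is again a cycle module. Transfers and residues involve twists by lines, which we
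trivialize. The following rules, with Feld's labels, then hold after inserting factors
$\pm\langle u\rangle$. We suppress these factors, as they preserve all the subgroups that
we consider.

\begin{itemize}
\item[(R1)] Restrictions and transfers are transitive. If $t$ is an indeterminate, then
$\res_{F(t)/F}\Tr_{L/F}=\Tr_{L(t)/F(t)}\res_{L(t)/L}$.
\item[(R2)] Restrictions respect products, and
$\alpha\cdot\Tr_{L/F}(x)=\Tr_{L/F}(\res_{L/F}(\alpha)\cdot x)$ for
$\alpha\in K^{MW}_*(F)$.
\item[(R3b)] $\partial_v\Tr_{L/F}=\sum_{w|v}\Tr_{\kappa(w)/\kappa(v)}\partial_w$.
\item[(R3d)] If $v$ is a valuation of $L$, trivial on $F$, with uniformizer $\varpi$,
then $\partial_v([\varpi]\res_{L/F}x)=\res_{\kappa(v)/F}x$.
\item[(R3e)] $\partial_v(\eta x)=\eta\,\partial_vx$, and
$\partial_v([u]x)=[\bar u]\,\partial_vx$ if $u$ is a unit for $v$.
\end{itemize}

Fix $n\in\Z$ and define subgroups $P\subset D\subset G$ of $M$ by
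\[
P(F)=\bigoplus_{b\ge n}\pi_{b,b}\sE(F),\quad D(F)=K^{MW}_*(F)\cdot P(F),\quad
G(F)=\sum_{L/F\ \mathrm{finite}}\Tr_{L/F}D(L).
\]

\begin{lem}\label{lem:Submodule}
$G$ is a cycle submodule of $M$.
\end{lem}

\begin{proof}
Stability under transfers and products follows from (R1) and (R2).

For residues, (R3b) reduces us to showing that $\partial_wD(L)\subset D(\kappa(w))$ for
a valuation $w$ of $L$. Let $\varpi$ be a uniformizer. We have
$[ab]=[a]+[b]+\eta[a][b]$, $[a^{-1}]=-\langle a\rangle[a]$, $[a][a]=[-1][a]$ and
$[a][b]=-\langle-1\rangle[b][a]$ \cite[\S3.1]{MorelBook}. Hence $D(L)$ is spanned by
elements $\alpha x$ and $\alpha[\varpi]x$, where $x\in P(L)$ and $\alpha$ is a monomial
in $\eta$ and symbols of units for $w$. Both $\partial_wx$ and $\partial_w([\varpi]x)$
lie in $P(\kappa(w))$ for reasons of degree, and (R3e) takes care of $\alpha$.

For restrictions, it is enough to treat a simple extension $F(\theta)/F$. If $\theta$ is
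transcendental, use (R1) and (R2). If $\theta$ is algebraic, apply (R3d) to the valuation
of $F(t)$ defined by its minimal polynomial. This writes $\res_{F(\theta)/F}$ as
$\res_{F(t)/F}$ followed by a product and a residue, each of which preserves $G$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:general}]
For $p\ge n$, the objects $S^{p,p}\wedge X_+$ are $n$-effective, so
$\pi_{p,p}f_n\sE=\pi_{p,p}\sE$. This is the last assertion.

It also shows that $\bigoplus_pF^n_\Tate\pi_{p,p}\sE$ contains $P$. Being the image of a
map of cycle modules, it contains $G$.

For the converse, let $H=\sE_{\le0}$. This object lies in the heart, and its cycle module
is $M$. By lemma~\ref{lem:Submodule} and Feld's theorem, the inclusion $G\subset M$ is
induced by a map $g:A\to H$ in the heart. As $P\subset G$, proposition~\ref{prop:Image}
applies to $g$, and so
\[
F^n_\Tate\pi_{p,p}\sE(F)\subset F^n_\Tate\pi_{p,p}H(F)\subset G(F).
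\]

Now let $p<n$. For $j\ge1$, the group $K^{MW}_j(L)$ is spanned by products of $j$ symbols
\cite[lemma 3.6]{MorelBook}. Hence $K^{MW}_{b-p}(L)=K^{MW}_{n-p}(L)K^{MW}_{b-n}(L)$ for
$b\ge n$, and
\[
D(L)\cap\pi_{p,p}\sE(L)=K^{MW}_{n-p}(L)\cdot\pi_{n,n}\sE(L).
\]
This proves the formula for finitely generated $F$.

Finally, let $F$ be any perfect extension of $k$, and let $\sE_F\in\SH(F)$ be the base
change of $\sE$. By continuity \cite[appendix A]{HoyoisMGL}, base change does not alter
the values of homotopy sheaves on extensions of $F$. In particular $\sE_F$ is connective,
by (M2). Base change preserves $n$-effective objects, so
\[
F^n_\Tate\pi_{p,p}\sE(F)\subset F^n_\Tate\pi_{p,p}\sE_F(F).
\]
By the case already proved, over the base field $F$, the right-hand side is the asserted
sum of transfers. That sum is contained in the left-hand side, because the map
$(f_n\sE)_F\to\sE_F$ is an isomorphism on $\pi_{n,n}$ of fields and commutes with
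products and transfers.
\end{proof}

\begin{rem}
For perfect $F$, the statement in \cite{LevineGW} uses transfers attached to closed
points $w\in\A^d_F$, $d\ge1$. They give the same subgroup. To see this, put $L=F(w)$;
every finite extension of $F$ arises in this way. Levine's transfer is induced by the map
$t_w:\mS_F\to\Spec L_+$ in $\SH(F)$ which desuspends the collapse
\[
\P^d_F/\P^{d-1}_F\to\P^d_F/(\P^d_F\setminus w)\cong S^{2d,d}\wedge\Spec L_+,
\]
while $\Tr_{L/F}$ is induced by the dual $t$ of the projection $\Spec L_+\to\mS_F$.

The self-duality of $\Spec L_+$ \cite[\S5]{HoyoisTrace} makes $[\mS_F,\Spec L_+]$ a free
$\GW(L)$-module on $t$. The coefficient of a map is found by extending scalars to $L$ and
projecting $\Spec(L\otimes_FL)_+$ onto its diagonal summand. For $t_w$, this produces the
collapse onto a rational point of $\A^d_L$, which is an isomorphism. The two transfers
thus differ by a unit of $\GW(L)$, and they have the same image on the $\GW(L)$-module
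$K^{MW}_{n-p}(L)\cdot\pi_{n,n}\sE(L)$.
\end{rem}

A related statement, that the effective homotopy module of a smooth scheme is generated
under transfers, appears in \cite[\S6]{Tambara}.

\end{document}
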